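\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\let\hat\widehat
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Bootstrap Validity for Cluster Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster tree of a density records how its high-density regions split as the level rises. Kim, Chen, Balakrishnan, Rinaldo and Wasserman proposed a bootstrap confidence set for this tree and stated that its coverage error is $O((\log^7 n/(nh^d))^{1/6})$. The known routes to such a bound pass through the theory of Gaussian maxima. We give a short, complete proof in which no Gaussian variable appears. We first show that the error made by replacing one observation with a bootstrap observation is absorbed entirely by a small shift of the threshold. We then bound the effect of the total shift with a leave-one-out identity. The proof gives the stated rate uniformly in the confidence level, with $\log^6 n$ in place of $\log^7 n$. At any fixed level it also improves the exponent from $1/6$ to $1/4$.
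\end{abstract}

\section{Introduction}

A clustering computed from a sample mixes structure in the population with accidents of sampling. Density clustering makes it possible to separate the two, because it has a definite population target: the tree formed by the connected components of the upper level sets of a density. A confidence set for that tree tells us which branches the data support.

Let $X_1,\dots,X_n$ be i.i.d.\ from a distribution $P$ with density $p_0$ on $\cX\subset\R^d$. For a kernel $K$ and a bandwidth $h$, put
\[
\hat p_h(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad p_h(x)=\E\,\hat p_h(x).
\]
Kim et al.\ \cite{kim} take as their confidence set $\hat C_\alpha$ an $\ell_\infty$ ball around the tree of $\hat p_h$, with a radius chosen by the bootstrap. Their main theorem \cite[Theorem 3]{kim} states that the tree $T_{p_h}$ of $p_h$ is covered with probability
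\begin{equation}\label{eq:target}
\PP\big(T_{p_h}\in\hat C_\alpha\big)=1-\alpha+O\Big(\Big(\frac{\log^7n}{nh^d}\Big)^{1/6}\Big).
\end{equation}
They omit the proof and point to the techniques of \cite{cck17,cgw}.

A proof of \eqref{eq:target} has two things to do. It must compare the law of a supremum with its bootstrap version, and it must show that this law gives little mass to short intervals. The two tasks usually interact. The error in the comparison is concentrated near the threshold, so a sharp estimate of it requires anti-concentration for every intermediate law along the way. We avoid the interaction by never estimating that error. We smooth the indicator so that its first four derivatives are dominated by its derivative in the threshold, and then a small move of the threshold cancels the error at every point.

\medskip
{\bf Our contributions: } We prove \eqref{eq:target} under the kernel assumptions of \cite{kim}, with no smoothness, boundedness or tail condition on $p_0$. The core consists of Lemmas~\ref{lem:shift} and~\ref{lem:anti}, each a few lines of calculus with the function $1/(1+\sum_je^{x_j})$. The probabilistic results we quote are Bernstein's inequality, symmetrization, and the bound on a finite maximum of Rademacher sums. We need no central limit theorem, Gaussian comparison, Nazarov inequality, chaining, or recursion on the approximation error.

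\medskip
{\bf Related work: } For the supremum error of a kernel density estimator, Chen, Genovese and Wasserman \cite{cgw} obtain the exponent $1/8$ and suggest that $1/6$ should be attainable. The rate in \eqref{eq:target} is modeled on the finite-dimensional theorem of Chernozhukov, Chetverikov and Kato \cite{cck17}, which uses Slepian--Stein interpolation, a recursive estimate and Nazarov's inequality. Deng and Zhang \cite{dz} compare the sample directly with the bootstrap by Lindeberg's method, exploiting the near agreement of third moments. We take both ideas from them. Their anti-concentration bound comes from an auxiliary sum with a Gaussian component. Chernozhukov, Chetverikov, Kato and Koike \cite{cckk22} reach the exponent $1/4$ through an iterated randomized Lindeberg argument and Stein kernels. The finite-dimensional rate inside our proof is theirs, and our two lemmas replace that machinery for bounded i.i.d.\ vectors. The use of a soft maximum in Lindeberg's method goes back to Chatterjee \cite{chatterjee}.

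Gaussian approximation over rectangles is now known at nearly the rate $n^{-1/2}$ for arbitrary correlations \cite{cckk26,lm}. The closest paper in technique is \cite{cckk26}. It uses logistic smoothing and, like Aronow and Lopatto \cite{al}, estimates boundary probabilities of non-Gaussian sums directly; see \cite{ost} for an earlier such bound for Rademacher sums. We therefore claim no priority for logistic smoothing or for Lemma~\ref{lem:anti}. To reach the empirical bootstrap from a Gaussian approximation, one applies it twice and then compares two Gaussian laws. The threshold shift of Lemma~\ref{lem:shift}, which we have not found in earlier work, replaces all three comparisons.

The rectangle theorems above need a lower bound on every coordinate variance, which fails for $\hat p_h$ in the tails of $p_0$. We handle small variances separately, as in \cite{llm}. Vijaykumar \cite{vij} does this for Gaussian maxima, controls small thresholds through the coordinate of largest variance, and deduces Gaussian and multiplier bootstrap approximations. We use the same two devices for the sums themselves.

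\section{Background and Definitions}

\begin{definition}
The \emph{cluster tree} $T_f$ of $f:\cX\to[0,\infty)$ assigns to each level $\lambda$ the connected components of $\{x\in\cX:f(x)\ge\lambda\}$. The $\ell_\infty$ distance between two trees is $d_\infty(T_f,T_g)=\sup_{x\in\cX}|f(x)-g(x)|$.
\end{definition}

Let $\hat p_h^*$ be the estimator computed from $n$ points drawn with replacement from the sample. We write $\PP^*$ and $\E^*$ for probability and expectation given the sample.

\begin{definition}
Draw $B$ independent bootstrap copies of $d_\infty(T_{\hat p_h^*},T_{\hat p_h})$, and let $\hat t_\alpha$ be the $\lceil B(1-\alpha)\rceil$-th smallest. For $B=\infty$, let $\hat t_\alpha=\inf\{t:\PP^*(d_\infty(T_{\hat p_h^*},T_{\hat p_h})\le t)\ge1-\alpha\}$. The \emph{bootstrap confidence set} is
\[
\hat C_\alpha=\{T:d_\infty(T,T_{\hat p_h})\le\hat t_\alpha\}.
\]
\end{definition}

Throughout, $K$ satisfies conditions (K1) and (K2) of \cite{kim}, recalled in Appendix~\ref{app:prelim}. For a vector or tensor, $\|\cdot\|$ is the largest absolute entry. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to every coordinate. The letters $c$ and $C$ denote positive constants that may change from line to line.

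\section{Soft Indicators}\label{sec:soft}

This section concerns vectors in $\R^N$, and all its constants are absolute. The proofs are in Appendix~\ref{app:soft}.

\subsection{The smoothing function}

We approximate the indicator of $\{x\le0\}$ by the function $\phi$ below, and we use two associated quantities:
\[
\phi(x)=\frac1{1+\sum_je^{x_j}},\qquad \pi_j(x)=e^{x_j}\phi(x),\qquad w=\phi\sum_j\pi_j=\phi(1-\phi).
\]

\begin{lemma}\label{lem:phi}
For every $x\in\R^N$:
\begin{itemize}
\item[(i)] $1-Ne^{\max_jx_j}\le\phi(x)\le e^{-\max_jx_j}$.
\item[(ii)] $\frac{d}{dt}\phi(x-t)=w(x-t)$.
\item[(iii)] Replacing $x$ by $x+y$ with $\|y\|\le3$ multiplies each of $\phi,\pi_j,w$ by a factor in $[c,C]$.
\item[(iv)] For $1\le k\le4$, $\ \sum_{j_1,\dots,j_k}\sup_{\|y\|\le1}|\partial_{j_1}\cdots\partial_{j_k}\phi(x+y)|\le Cw(x)$.
\end{itemize}
\end{lemma}

The same function $w$ appears in (ii) and (iv). This is what allows a Taylor error to be exchanged for a shift.

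\subsection{Consequences for sums}

The first consequence compares two sums whose low moments nearly agree.

\begin{lemma}\label{lem:shift}
Let $Y,Y'$ be centered random vectors with $\|Y\|,\|Y'\|\le1$, and let $W,W'$ be sums of $n$ independent copies of $Y,Y'$ respectively. Put
\[
\delta=\sum_{k=2}^3\|\E Y^{\otimes k}-\E Y'^{\otimes k}\|+\|\E Y^{\otimes4}\|+\|\E Y'^{\otimes4}\|.
\]
Then for every $a\in\R^N$,
\[
\PP(W'\le a)\le\PP\big(W\le a+Cn\delta+\log(Nn^2)\big)+2/n.
\]
\end{lemma}

The second bounds the probability gained by moving the threshold.

\begin{lemma}\label{lem:anti}
Let $W=Y_1+\dots+Y_n$, where the $Y_i$ are i.i.d.\ and centered, $\|Y_i\|\le b$, and $\Var W_j=1$ for all $j$. Then for every $a\in\R^N$ and $\epsilon\ge b\log(3N)$,
\[
\PP\big(|\max_j(W_j-a_j)|\le\epsilon\big)\le C\epsilon\,\E\|W\|.
\]
\end{lemma}

\section{Confidence Sets}\label{sec:conf}

Our bound depends on $P$, $h$ and the dimension only through the constants in (K2) and the largest variance of a kernel translate. Define
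\[
\cG=\Big\{y\mapsto\frac{K((x-y)/h)}{\sup K}:x\in\cX\Big\},\qquad \sigma_h^2=\sup_{g\in\cG}\Var_Pg.
\]
For every density, this variance is at least of order $h^d$.

\begin{lemma}\label{lem:var}
There are $c_0,h_0>0$, not depending on $h$, such that $\sigma_h^2\ge c_0h^d$ for $0<h\le h_0$. If $\cX=\R^d$, or if $K$ attains its maximum only at the origin, then any finite $h_0$ may be used.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\sigma_h>0$, and put $\rho=(\log^6n/(n\sigma_h^2))^{1/6}$. For all $\alpha\in(0,1)$ and $1\le B\le\infty$,
\[
\Big|\PP\big(T_{p_h}\in\hat C_\alpha\big)-(1-\alpha)\Big|\le C\min\Big\{\rho,\ \frac{\rho^{3/2}}{\sqrt{1-\alpha}}\Big\}+\frac1{B+1},
\]
where $C$ depends only on the constants in (K2).
\end{theorem}

Both results are proved in Appendix~\ref{app:conf}. For the theorem, we replace $P$ by a large finite population, on which the supremum is essentially a maximum of polynomially many sums. Bernstein's inequality shows that the bootstrap nearly reproduces their moments. Lemma~\ref{lem:shift} turns this into a shift of the threshold, and Lemma~\ref{lem:anti} turns the shift into a coverage error. Substituting Lemma~\ref{lem:var} into the theorem gives the result of Kim et al.

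\begin{corollary}
Let $h$ be fixed with $\sigma_h>0$, or let $h=h_n\le h_0$. If $(nh^d)^{1/6}\le B\le\infty$, then \eqref{eq:target} holds uniformly in $\alpha\in(0,1)$, even with $\log^6n$ in place of $\log^7n$. If $\alpha$ is fixed and $B\ge(nh^d)^{1/4}$, the error is $O((\log^6n/(nh^d))^{1/4})$.
\end{corollary}

Conditions on $\sigma_h$ and $B$ are left implicit in \cite{kim}, but they cannot be dropped. If $\sigma_h=0$, the coverage equals one. If $B$ is fixed and $\rho\to0$, our proof shows that the coverage tends to $\lceil B(1-\alpha)\rceil/(B+1)$.

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses only that $\cG$ is a bounded, suitably measurable class with polynomial covering numbers. It therefore applies to distributions without a density, such as those carried by a manifold. The theorem also shows that at a fixed level the exponent $1/6$ is not optimal, as one would expect from \cite{cckk22}. We do not claim that $1/4$ is optimal. The results of \cite{cckk26,lm} suggest the exponent $1/2$, and we do not know whether a threshold shift can reach it.

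\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Conditions on the kernel}

We regard $K$ as a function on $\R^d$ that is not identically zero. This includes the radial kernels of \cite{kim}.
\begin{description}
\item[(K1)] $K$ is nonnegative and symmetric, its second derivatives are bounded, and $\int|x|^2K$ and $\int K^2$ are finite.
\item[(K2)] There are $A,v>0$ such that, for every probability measure $Q$ and $0<\epsilon<1$, the class $\{K((x-\cdot)/h):x\in\R^d,\,h>0\}$ is covered by at most $(A/\epsilon)^v$ balls of radius $\epsilon\sup K$ in $L_2(Q)$.
\end{description}
From (K1) we need only that $K$ is nonnegative, continuous and vanishes at infinity, so that it is bounded. To see that it vanishes at infinity, average $K(x)\le\frac12\{K(x+u)+K(x-u)\}+C|u|^2$ over $|u|\le\theta$. Since $K\in L_2$, this gives $\limsup_{|x|\to\infty}K(x)\le C\theta^2$ for every $\theta>0$.

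\subsection{Three standard inequalities}

The following can be found in \cite{blm}. If $\xi_1,\dots,\xi_n$ are i.i.d.\ with $|\xi_i|\le M$, then Bernstein's inequality gives, for $z>0$,
\begin{equation}\label{eq:bernstein}
\PP\Big(\Big|\sum_i(\xi_i-\E\xi_i)\Big|>\sqrt{2nz\,\E\xi_1^2}+Mz\Big)\le2e^{-z}.
\end{equation}
Let $Q$ be the empirical measure of i.i.d.\ $Z_1,\dots,Z_m\sim P$, let $e_1,\dots,e_m$ be independent random signs, and let $V\subset[-1,1]^m$ be finite. Writing $Qg=\int g\,dQ$, we have
\begin{equation}\label{eq:symm}
\E\sup_{g\in\cG}|Qg-Pg|\le\frac2m\,\E\sup_{g\in\cG}\Big|\sum_ie_ig(Z_i)\Big|,\qquad
\E\max_{y\in V}\Big|\sum_ie_iy_i\Big|\le\sqrt{2m\log(2|V|)}.
\end{equation}

\section{Proofs for Section \ref{sec:soft}}\label{app:soft}

\subsection{Proof of Lemma \ref{lem:phi}}

\begin{proof}
Parts (i)--(iii) are immediate from the formulas. For (iv), the chain rule writes $\partial_{j_1}\cdots\partial_{j_k}\phi$ as a sum over those partitions of $\{1,\dots,k\}$ for which the indices agree within each block. A partition with $\ell$ blocks, carrying the indices $i_1,\dots,i_\ell$, contributes $(-1)^\ell\ell!\,\phi\,\pi_{i_1}\cdots\pi_{i_\ell}$. By (iii), the supremum over $y$ costs a constant factor in each such term. Summing its absolute value over $i_1,\dots,i_\ell$ gives $\ell!\,\phi(1-\phi)^\ell\le24w$, and there are at most $15$ partitions.
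\end{proof}

\subsection{Proof of Lemma \ref{lem:shift}}

\begin{proof}
Fix $x$, and expand $\phi(x+Y')$ and $\phi(x+Y)$ to third order about $x$. The linear terms have mean zero. In the remainders, $\E|Y_{j_1}\cdots Y_{j_4}|\le\|\E Y^{\otimes4}\|$ by H\"older's inequality, and likewise for $Y'$. Hence Lemma~\ref{lem:phi}(iv) gives
\[
\E\phi(x+Y')-\E\phi(x+Y)\le C\delta\,w(x).
\]
On the other hand, for $0\le\eta\le2$, parts (ii) and (iii) give
\[
\E\phi(x+Y-\eta)-\E\phi(x+Y)=\E\int_0^\eta w(x+Y-t)\,dt\ge c\eta\,w(x).
\]
With $\eta=C\delta/c$ we conclude that
\begin{equation}\label{eq:onestep}
\E\phi(x+Y')\le\E\phi(x+Y-\eta)\qquad\text{for every }x\in\R^N.
\end{equation}
If this $\eta$ exceeds $2$, then \eqref{eq:onestep} still holds, because $Y-\eta\le-1\le Y'$ and $\phi$ is decreasing.

Apply \eqref{eq:onestep} to one summand at a time, conditioning on the others and absorbing them into $x$. After $n$ steps,
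\[
\E\phi(x+W')\le\E\phi(x+W-n\eta).
\]
Take $x=-a-\log(Nn)$. By Lemma~\ref{lem:phi}(i), the left side is at least $\PP(W'\le a)-1/n$, and the right side is at most $\PP(W\le a+n\eta+\log(Nn^2))+1/n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:anti}}

\begin{proof}
Let $\pi=(\pi_1,\dots,\pi_N)$. The derivative of $\langle y,\pi\rangle$ in the direction $y$ is
\[
\sum_j\pi_jy_j^2-\Big(\sum_j\pi_jy_j\Big)^2\ge\phi\sum_j\pi_jy_j^2,
\]
by Cauchy--Schwarz and $\sum_j\pi_j=1-\phi$. So for $\|y\|\le1$, Lemma~\ref{lem:phi}(iii) gives
\[
\langle y,\pi(x+y)-\pi(x)\rangle\ge c\,\phi(x)\sum_j\pi_j(x)y_j^2.
\]
Fix $x$ and let $U=x+(W-Y_1)/b$, which is independent of $Y_1$. Since $\E Y_1=0$ and $n\E Y_{1j}^2=1$,
\[
\E\|W\|\ge\E\langle W,\pi(x+W/b)\rangle=n\,\E\langle Y_1,\pi(U+Y_1/b)-\pi(U)\rangle\ge\frac cb\,\E w(U).
\]
Using (iii) once more, $\E w(x+W/b)\le Cb\,\E\|W\|$ for every $x$. Put $x=-a/b-t$ and integrate over $|t|\le2\epsilon/b$. By (ii),
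\[
\E\Big[\phi\Big(\frac{W-a-2\epsilon}b\Big)-\phi\Big(\frac{W-a+2\epsilon}b\Big)\Big]\le C\epsilon\,\E\|W\|.
\]
The bracket is nonnegative. When $|\max_j(W_j-a_j)|\le\epsilon$, part (i) shows that it is at least $1-(N+1)e^{-\epsilon/b}\ge1/3$.
\end{proof}

\section{Proofs for Section \ref{sec:conf}}\label{app:conf}

\subsection{Proof of Lemma \ref{lem:var}}

\begin{proof}
Choose a Lebesgue point $x_0\in\cX$ of $p_0$ with $p_0(x_0)>0$, and a ball $D$ on which $K\ge\frac23\sup K$. Let $g\in\cG$ correspond to $x_0$. As $h\to0$,
\[
P(g\ge2/3)\ge P(x_0-hD)\sim p_0(x_0)\,\mathrm{vol}(D)\,h^d,
\]
while $P(g\le1/3)\to1$ because $K$ vanishes at infinity. The first claim follows from
\[
\Var_Pg=\tfrac12\E\{g(X_1)-g(X_2)\}^2\ge\tfrac19P(g\ge2/3)\,P(g\le1/3).
\]

The map $h\mapsto\sigma_h^2$ is a supremum of continuous functions, so it attains its minimum on compact intervals. For the second claim it therefore suffices to show that $\sigma_h>0$. Take distinct $y,y'\in\cX$ in the support of $P$. If $\sigma_h=0$, then $K((x-y)/h)=K((x-y')/h)$ for all $x\in\cX$. Setting $x=y$ rules out a unique maximum at the origin. If $\cX=\R^d$, then $K$ is periodic, which is impossible for a nonzero function vanishing at infinity.
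\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Constants here depend only on $A$ and $v$. Let $P_n$ and $P_n^*$ be the empirical measures of the sample and of a bootstrap sample, and put
\[
S=n\sup_{g\in\cG}|P_ng-Pg|,\qquad S^*=n\sup_{g\in\cG}|P_n^*g-P_ng|.
\]
These are $d_\infty(T_{\hat p_h},T_{p_h})$ and $d_\infty(T_{\hat p_h^*},T_{\hat p_h})$ multiplied by the same constant. They are measurable because $K$ is continuous. Write $\gamma=1-\alpha$, and let $\hat q=\hat q(\gamma)$ be the $\gamma$-quantile of $S^*$ under $\PP^*$. The coverage for $B=\infty$ is $H(\gamma)=\PP(S\le\hat q(\gamma))$. Steps 1--5 show that
\begin{equation}\label{eq:claim}
|H(\gamma)-\gamma|\le Cr,\qquad\text{where}\quad r=\frac{L^{3/2}}{\sqrt{\gamma s}},\quad L=\log n,\quad s=\frac{\sqrt n\,\sigma_h}2.
\end{equation}
Note that $r=\sqrt2\,\rho^{3/2}/\sqrt\gamma$ and $r\ge1/n$. We may assume that $r$ is below a small constant, and then $\gamma s$ is large.

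\medskip
{\bf Step 1: A finite population.}
Let $Q$ be the empirical measure of $m=n^5$ independent points $Z_i\sim P$. By (K2), $\cG$ contains a $1/m$-net in $L_2(Q)$ with at most $(2Am)^v$ elements. Thus \eqref{eq:symm} gives
\[
\E\sup_{g\in\cG}|Qg-Pg|\le2/m+C\sqrt{L/m}\le C/n^2.
\]
Fix $g_1\in\cG$ with $\Var_Pg_1\ge\sigma_h^2/2$. By the Markov and Chebyshev inequalities, with probability at least $1-C/n$,
\begin{equation}\label{eq:goodQ}
\sup_{g\in\cG}|Qg-Pg|\le1/n\qquad\text{and}\qquad|Qg_1^2-Pg_1^2|\le1/n.
\end{equation}

Now draw $X_1,\dots,X_n$ with replacement from $Z_1,\dots,Z_m$. An index is repeated with probability at most $n^2/m$, and given that none is, the $X_i$ are i.i.d.\ from $P$. So this change of sampling scheme alters the probability of $\{S\le\hat q\}$ by at most $n^{-3}$. It therefore suffices to prove \eqref{eq:claim} when the $X_i$ are i.i.d.\ from a fixed $Q$ satisfying \eqref{eq:goodQ}, with $S$ still centered at $P$. We assume this in Steps 2--5.

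List $g_1$, the elements of the net, and the negatives of all these as $g_1,\dots,g_N$. Then $\log(3N)\le CL$. Every atom of $Q$ has mass at least $1/m$, so the net approximates each $g\in\cG$ to within $m^{-1/2}\le1/n$ at all atoms. Together with \eqref{eq:goodQ}, this gives
\begin{equation}\label{eq:net}
\big|S-n\max_j(P_n-Q)g_j\big|\le3,\qquad\big|S^*-n\max_j(P_n^*-P_n)g_j\big|\le3.
\end{equation}
Put $s_j^2=n\Var_Qg_j$. By \eqref{eq:goodQ}, $s_1^2\ge2s^2-3\ge s^2$.

\medskip
{\bf Step 2: Scaling and moments.}
Let $F(t)=\PP(S\le t)$. Apply Lemma~\ref{lem:anti} in dimension one to $n(P_n-Q)g_1/s_1$, with $a=0$, $b=1/s_1$ and $\epsilon=(t+3)/s_1$. This gives $F(t)\le C(t+3)/s$ for $t\ge0$. Hence, for a small constant $c_1\le1$,
\begin{equation}\label{eq:t0}
F(t_0)\le\gamma/2,\qquad\text{where } t_0=c_1\gamma s.
\end{equation}
Let $C_0\ge1$ be the constant in \eqref{eq:moments} below, and define
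\[
b=\frac{2C_0\sqrt L}{t_0},\qquad u_j=\max\{s_j,1/b\},\qquad Y_{ij}=\frac{g_j(X_i)-Qg_j}{u_j},\qquad W=\sum_{i=1}^nY_i.
\]
Then $\|Y_i\|\le b$ and $\Var W_j\le1$. Also $b\le Cr^2L^{-5/2}$, so $b\sqrt L\le1$.

A product of $k$ coordinates of $Y_i$ is bounded by $b^k$ and has second moment at most $b^{2k-2}/n$. Apply \eqref{eq:bernstein} with $z=\log(8N^4n)\le CL$ and take a union bound. On an event $\cE$ of probability at least $1-1/n$,
\begin{equation}\label{eq:moments}
\Big\|\sum_i\big(Y_i^{\otimes k}-\E Y_i^{\otimes k}\big)\Big\|\le C_0\,b^{k-1}\sqrt L,\qquad k=1,2,3,4.
\end{equation}
This uses only $b\sqrt L\le1$, so $C_0$ does not depend on the choice of $b$. In particular, $\|W\|\le C_0\sqrt L$ on $\cE$. Since $\|W\|\le n$ always, $\E\|W\|\le C\sqrt L$.

\medskip
{\bf Step 3: The shift.}
Fix a sample in $\cE$. The bootstrap summand $Y^*$, with coordinates $(g_j(X^*)-P_ng_j)/u_j$, is uniform on the points $Y_i-W/n$. It is centered under $\PP^*$, and $\|Y^*\|\le b$. Subtracting $W/n$ changes a product of $k$ coordinates by at most $kb^{k-1}\|W\|/n$. So \eqref{eq:moments} gives
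\[
n\|\E^*(Y^*)^{\otimes k}-\E Y_1^{\otimes k}\|\le Cb^{k-1}\sqrt L,\qquad k=2,3,4.
\]
Moreover, $n\|\E Y_1^{\otimes4}\|\le b^2$. Put $\beta=(\sqrt L/b)^{1/2}$, so that $\beta b\le1$. The laws of $\beta Y_1$ and $\beta Y^*$ then satisfy the hypotheses of Lemma~\ref{lem:shift}, in either order, with
\[
n\delta\le C\big(\beta^2b\sqrt L+\beta^4b^2\big)\le CL.
\]
After dividing by $\beta$, the shift in that lemma is at most $CL/\beta$.

For $t\in\R$, let $a_j=t/u_j$. By \eqref{eq:net},
\[
\{W\le a-4b\}\subset\{S<t\}\subset\{S\le t\}\subset\{W\le a+4b\},
\]
and the same inclusions hold for $S^*$ and the bootstrap sum. Set $\epsilon=C_1L/\beta$ with $C_1$ large. As $b\le1/\beta$, we obtain that on $\cE$, for every $t$, the three numbers $F(t)$, $\PP^*(S^*<t)$ and $\PP^*(S^*\le t)$ lie in the nonrandom interval
\[
I_t=\big[\,\PP(W\le a-\epsilon)-2/n,\ \ \PP(W\le a+\epsilon)+2/n\,\big].
\]
For $C_1$ large we also have $b\log(3N)\le\epsilon$. Finally, $\epsilon=C_1L^{3/4}b^{1/2}\le Cr/\sqrt L\le1$.

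\medskip
{\bf Step 4: The length of $I_t$.}
Let $t\ge t_0$ and $J=\{j:s_j\ge1/b\}$. This set contains $1$, and $\Var W_j=1$ for $j\in J$. For $j\notin J$ we have $a_j=tb\ge2C_0\sqrt L$, so $W_j\le a_j-\epsilon$ on $\cE$. Lemma~\ref{lem:anti}, applied to the coordinates in $J$, now gives
\[
|I_t|\le\frac5n+\PP\Big(\big|\max_{j\in J}(W_j-a_j)\big|\le\epsilon\Big)\le\frac5n+C\epsilon\sqrt L\le Cr=:\Delta.
\]

\medskip
{\bf Step 5: Quantiles.}
We claim that $|F(\hat q)-\gamma|\le2\Delta$ on $\cE$. Suppose first that $\hat q\ge t_0$. Since $\PP^*(S^*<\hat q)\le\gamma\le\PP^*(S^*\le\hat q)$, both $\gamma$ and $F(\hat q)$ lie in $I_{\hat q}$, and the claim follows. If instead $\hat q<t_0$, then \eqref{eq:t0} gives $\gamma\le\PP^*(S^*\le t_0)\le\gamma/2+\Delta$. Hence $0\le F(\hat q)\le\gamma\le2\Delta$, and the claim follows again.

Thus on $\cE$, the event $S\le\hat q$ implies $F(S)\le\gamma+2\Delta$, and the event $S>\hat q$ implies $F(S-)\ge\gamma-2\Delta$. Any random variable $S$ with distribution function $F$ satisfies $\PP(F(S)\le u)\le u$ for $u\ge0$, and $\PP(F(S-)\ge u)\le1-u$ for $u\le1$. Therefore $|\PP(S\le\hat q)-\gamma|\le2\Delta+1/n$, which proves \eqref{eq:claim}.

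\medskip
{\bf Step 6: All levels and finite $B$.}
For $\gamma\ge\rho$, the bound \eqref{eq:claim} is at most $C\rho$. For $\gamma<\rho<1$, monotonicity gives $0\le H(\gamma)\le H(\rho)\le C\rho$. The case $\rho\ge1$ is trivial. Hence
\begin{equation}\label{eq:all}
|H(u)-u|\le C\min\{\rho,\ \rho^{3/2}u^{-1/2}\}\qquad\text{for all }u\in(0,1),
\end{equation}
which is the theorem for $B=\infty$.

For finite $B$, realize the bootstrap copies of $S^*$ as $\hat q(U_1),\dots,\hat q(U_B)$, with the $U_i$ i.i.d.\ uniform on $(0,1)$ and independent of the sample. The coverage is then $\E H(U_{(k)})$, where $U_{(k)}$ is the order statistic of rank $k=\lceil B\gamma\rceil$. Its mean $k/(B+1)$ is within $1/(B+1)$ of $\gamma$. Markov's inequality for the number of $U_i$ below $u$ gives $\PP(U_{(k)}\le u)\le Bu/k\le u/\gamma$, and so $\E U_{(k)}^{-1/2}\le2/\sqrt\gamma$. Taking expectations in \eqref{eq:all} at $u=U_{(k)}$ completes the proof.
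\end{proof}

\end{document}
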